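\documentclass{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\Ts}{\mathbf{T}}
\newcommand{\chr}{\operatorname{char}}
\DeclareMathOperator{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
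\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gradings on Albert algebras and $F_4$ over arbitrary fields]{Gradings on Albert algebras and Lie algebras\\ of type $F_4$ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abelian group gradings on Albert algebras and on Lie algebras of type $F_4$ are classified over an arbitrary field, of any characteristic: $G$-gradings up to isomorphism, and fine gradings up to equivalence.
\end{abstract}

\maketitle

\section{Introduction}

The gradings by abelian groups on a finite-dimensional algebra depend only on its automorphism group scheme. For this reason, gradings on Lie algebras of types $G_2$ and $F_4$ are studied together with those on Cayley algebras and on Albert algebras.

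Over an algebraically closed field of characteristic $0$, gradings on the Albert algebra and on $F_4$ were described by Draper and Mart\'{\i}n \cite{DM}. Elduque and Kochetov \cite{EK12} (see also \cite{EK13}) classified the fine gradings up to equivalence, and the $G$-gradings up to isomorphism, over algebraically closed fields of characteristic different from $2$. For Cayley algebras both restrictions on the field have been removed \cite{Eld,EK18}, which settles type $G_2$ over all fields of characteristic different from $2$ and $3$. Less is known for $F_4$. The fine gradings on its real forms were found in \cite{CDM}. Gradings by finite cyclic groups, over algebraically closed fields of any characteristic, are covered by the work of Serre \cite{Serre} and of Kochetov and Yadav \cite{KY}. As far as we know, the $G$-gradings for general $G$ have not been classified over the real numbers, nor over any field of characteristic $2$.

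Here we remove all hypotheses on the ground field. We show in Theorem \ref{th:main} that, apart from the trivially graded division algebras, a $G$-graded Albert algebra lies in exactly one of four families. The first consists of the gradings induced from the Cartan grading on the split algebra. The second and third consist of Hermitian matrices over a graded-division Cayley algebra, and the fourth of first Tits constructions over a graded-division associative algebra. In each family we give a complete set of invariants. In the second, for instance, the graded quadratic trace form is a complete invariant, which extends the classical theorem on reduced Albert algebras. The list of fine gradings (Theorem \ref{th:fine}) contains gradings with universal groups $\ZZ_3^2$, $\ZZ_2^4$ and $\ZZ\times\ZZ_2^2$, none of which occurs over an algebraically closed field.

We do not solve the isomorphism problem for ungraded Albert division algebras, which is open (see \cite[\S 3]{PT}). Accordingly, when one such algebra is fixed, its gradings are enumerated in terms of its $9$-dimensional subalgebras (Corollary \ref{co:fixed}).

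Several ideas come from earlier work. Our four families extend those of \cite{EK12}, and Lemmas \ref{le:recognition} and \ref{le:dichotomy} adapt arguments from \cite[\S 7.1]{EK12}. The transfer to Lie algebras also follows that paper, which notes as well the link between $\ZZ_3$-gradings and the first Tits construction. The isomorphism criterion for the second family is modeled on the classification of reduced Albert algebras due to Albert, Jacobson, Springer and Racine. Proposition \ref{pr:division} is a graded counterpart of the description of first Tits constructions by Kummer elements. For these two topics see \cite{GPR}. The step that frees us from assumptions on the field is Proposition \ref{pr:reduced}: one nonzero homogeneous element of norm $0$ already yields a homogeneous frame in an isotope.

Sections \ref{se:gradings}, \ref{se:Cayley} and \ref{se:Albert} contain the facts that we need on gradings, Cayley algebras and Albert algebras. The four families are constructed in Section \ref{se:construction}, and the classification is proved in Section \ref{se:classification}. Section \ref{se:F4} carries it over to Lie algebras, including those in characteristic $2$.

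\section{Gradings}\label{se:gradings}

From now on $\FF$ is an arbitrary field, with algebraic closure $\Fb$, and $G$ is an abelian group with neutral element $e$. We put $G[2]=\{g\in G\mid g^2=e\}$.

\subsection{Definitions}

A $G$-grading $V=\bigoplus_{g\in G}V_g$ on a finite-dimensional vector space is the same as a representation of the diagonalizable group scheme $G^D$. A polynomial on $V$ is \emph{graded} if it is $G^D$-invariant. In a homogeneous basis this means that, in each of its monomials, the degrees multiply to $e$. A $G$-grading on an algebra $\cA$ is the same as a morphism $G^D\to\AAut(\cA)$. Isomorphisms of $G$-graded objects are required to preserve degrees.

We use the terms \emph{support}, \emph{type}, \emph{induced grading}, \emph{refinement}, \emph{fine grading}, \emph{equivalence} and \emph{universal group} as in \cite[\S 2]{EK12}, always within the class of abelian group gradings. Two gradings, realized over their universal groups, are equivalent if and only if they become isomorphic after a suitable identification of these groups.

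\subsection{Graded quadratic forms}

A quadratic form $q$ is \emph{nonsingular} if its polar form $q(x,y)$ is nondegenerate. Let $q$ be a nonsingular graded form on $V$. Then $q(V_g,V_h)=0$ unless $gh=e$, and $q(V_g)=0$ unless $g\in G[2]$. So $q$ is determined up to graded isometry by the nonsingular forms $q|_{V_g}$, $g\in G[2]$, and the dimensions of the other components. In particular, Witt cancellation and Witt decomposition hold for such forms.

A quadratic form on a graded space is \emph{graded-anisotropic} if it vanishes on no nonzero homogeneous vector. It is \emph{graded-hyperbolic} if it is nonsingular and the space is the direct sum of two totally isotropic graded subspaces.

For $a=(\alpha,d)$ in the group $\FF^\times\times G[2]$, let $\langle a\rangle q$ be the form $\alpha q$ with all degrees multiplied by $d$, and let $\langle a_1,\dots,a_k\rangle q$ be the orthogonal sum of the $\langle a_i\rangle q$. We say that $q$ \emph{represents} $a$ if $q(v)=\alpha$ for some $v\in V_d$.

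Let $P\subset G[2]$ be a finite subgroup with basis $h_1,\dots,h_k$, and let $\mathbb{K}=\FF((z_1))\cdots((z_k))$. For $h=\prod h_j^{m_j}$ with $m_j\in\{0,1\}$, put $z^h=\prod z_j^{m_j}$. If $q$ is nonsingular and graded, with support in $P$, let $\widehat q$ be the orthogonal sum of the $\mathbb{K}$-forms $z^h(q|_{V_h})_{\mathbb{K}}$, $h\in P$.

\begin{lemma}\label{le:Laurent}
If $q$ is graded-anisotropic, then $\widehat q$ is anisotropic. If $q$ and $q'$ are graded-anisotropic and $\widehat q\perp-\widehat{q'}$ is hyperbolic, then $q\cong q'$.
\end{lemma}

\begin{proof}
The values of an anisotropic $\FF$-form on nonzero vectors over $\FF((z))$ are nonzero and have even valuation. Hence $q_0\perp zq_1$ is anisotropic if $q_0$ and $q_1$ are, and the first claim follows by induction on $k$. For the second, apply the first to the graded-anisotropic part of $q\perp-q'$, which must then be zero.
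\end{proof}

\section{Gradings on Cayley algebras}\label{se:Cayley}

Let $\cC$ be a Cayley algebra with norm $n=n_\cC$, trace $t(x)=n(x,1)$ and conjugation $x\mapsto\bar x$. The norm is graded for every grading on $\cC$. We call $\cC$ a \emph{graded-division} algebra if $n$ is graded-anisotropic. The next result is known \cite{Eld,EK18}.

\begin{proposition}\label{pr:Cayley}
The support $H$ of a graded-division Cayley algebra $\cC$ is a subgroup isomorphic to $\ZZ_2^r$, where $0\le r\le 3$, and $r\le2$ if $\chr\FF=2$. For given $H$, the isomorphism classes correspond bijectively to the pairs formed by
\begin{itemize}
\item the isomorphism class of a division composition algebra $\cK=\cC_e$ of dimension $2^{3-r}$ with nonsingular norm, and
\item a homomorphism $\mu\colon H\to\FF^\times/n(\cK^\times)$, namely $\mu(h)=n(\cC_h\setminus\{0\})$.
\end{itemize}
Two graded-division Cayley algebras with isometric graded norms are isomorphic.
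\end{proposition}

\begin{proof}
A nonzero $c\in\cC_h$ has $n(c)\ne0$, so $h^2=e$ and multiplication by $c$ is bijective. Thus $H$ is a subgroup and $\cC_h=\cK c$. Distinct components are orthogonal, so $n|_\cK$ is nonsingular. Take nonzero elements $c_j$ whose degrees form a basis of $H$. Then $\cC$ arises from $\cK$ by successive Cayley--Dickson doublings with $c_1,\dots,c_r$. Any nonzero values $n(c_j)$ may be prescribed, and a different choice of $c_j$ changes $n(c_j)$ by an arbitrary element of $n(\cK^\times)$. Finally, $\cK$ is determined by its norm.
\end{proof}

A triple $a=(a_1,a_2,a_3)$ of elements $a_i=(\alpha_i,d_i)\in\FF^\times\times G[2]$ will be called \emph{admissible} if $a_1a_2a_3=(1,e)$.

\begin{lemma}\label{le:Hauptsatz}
Let $\cC,\cC'$ be graded-division Cayley algebras and let $a,a'$ be admissible triples. Then $\langle a\rangle n_\cC$ is not graded-hyperbolic. If $\langle a\rangle n_\cC\cong\langle a'\rangle n_{\cC'}$, then $\cC\cong\cC'$ as graded algebras.
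\end{lemma}

\begin{proof}
Choose $P$ containing all degrees involved. By Lemma \ref{le:Laurent} and the doubling description, $\pi=\widehat{n_\cC}$ and $\pi'=\widehat{n_{\cC'}}$ are anisotropic $3$-fold Pfister forms. The $\mathbb{K}$-form attached to $\langle a\rangle n_\cC$ is $\langle b_1,b_2,b_1b_2\rangle\otimes\pi$, with $b_i=\alpha_iz^{d_i}$. Its sum with $\pi$ is a $5$-fold Pfister form, so it is congruent to $-\pi$ modulo $I_q^5(\mathbb{K})$.

By the Hauptsatz, valid in every characteristic \cite[Theorem 23.7]{EKM}, a form in $I_q^5(\mathbb{K})$ of dimension less than $32$ is hyperbolic. Thus $\pi\notin I_q^5(\mathbb{K})$, which gives the first claim. Under the hypothesis of the second, $\pi\perp-\pi'$ lies in $I_q^5(\mathbb{K})$ and hence is hyperbolic. Now apply Lemma \ref{le:Laurent} and Proposition \ref{pr:Cayley}.
\end{proof}

\section{Albert algebras}\label{se:Albert}

The facts recalled in this section hold in every characteristic. Our general reference is \cite{GPR}.

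\subsection{The cubic norm}

An Albert algebra $\cA$ is determined by its cubic norm $N$ and its unity $1$. Write $N(z1+x)=z^3+T(x)z^2+S(x)z+N(x)$. The bilinear form $T(x,y)=T(x)T(y)-S(x,y)$ is nondegenerate. The adjoint is defined by $T(x^\sharp,y)=\partial_yN(x)$. With $x\times y=(x+y)^\sharp-x^\sharp-y^\sharp$, the form $T(x\times y,w)$ is the full polarization of $N$, and the Jordan structure is $U_xy=T(x,y)x-x^\sharp\times y$. The operator $U_x$ is invertible if and only if $N(x)\neq0$. We have:
\begin{gather}
x^{\sharp\sharp}=N(x)x,\qquad (U_yx)^\sharp=U_{y^\sharp}x^\sharp,\label{eq:1}\\
1\times x=T(x)1-x,\qquad T(x\times y)=T(x)T(y)-T(x,y),\label{eq:2}\\
(x\times y)^\sharp+x^\sharp\times y^\sharp=T(x^\sharp,y)y+T(x,y^\sharp)x,\label{eq:3}\\
x^\sharp\times(y\times w)+(x\times y)\times(x\times w)=T(x^\sharp,y)w+T(x^\sharp,w)y+T(x\times y,w)x.\label{eq:4}
\end{gather}
If $N(v)=1$, then $N$ and $v$ define another Albert algebra on the same space, an \emph{isotope} of $\cA$.

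The group scheme $\AAut(\cA)$ is the stabilizer of $N$ and $1$ in $\mathbf{GL}(\cA)$. It is smooth and simple of type $F_4$. Hence a $G$-grading on $\cA$ is a vector space grading for which $N$ is graded and $1\in\cA_e$. This is the usual notion if $\chr\FF\ne2$, and the notion for quadratic Jordan algebras in general. The forms $T$ and $S$ are then graded, $\cA_g^\sharp\subset\cA_{g^2}$ and $\cA_g\times\cA_h\subset\cA_{gh}$. We call $\cA$ a \emph{graded-division} algebra if $N(x)\neq0$ for all nonzero homogeneous $x$.

\subsection{Hermitian matrices}

For a Cayley algebra $\cC$, let $\cH(\cC)$ be the space of matrices
\[
X=\begin{pmatrix}\xi_1&x_3&\bar x_2\\ \bar x_3&\xi_2&x_1\\ x_2&\bar x_1&\xi_3\end{pmatrix}=\sum_{i=1}^3\bigl(\xi_iE_i+\iota_i(x_i)\bigr),\qquad \xi_i\in\FF,\ x_i\in\cC,
\]
with the cubic form
\[
N(X)=\xi_1\xi_2\xi_3-\sum_i\xi_in(x_i)+t(x_1x_2x_3).
\]
Any $u$ with $N(u)=1$ is the unity of an Albert algebra structure on $\cH(\cC)$. Indices will be read modulo $3$.

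The form $N$ is preserved by the maps $X\mapsto MXM^{\mathsf t}$, where $M\in\mathrm{GL}_3(\FF)$ and $\det M=\pm1$. For $c\in\cC$ with $\nu=n(c)\ne0$, it is also preserved by
\[
\varphi_c(X)=\xi_1E_1+\nu\xi_2E_2+\nu^{-1}\xi_3E_3+\iota_1(\nu^{-1}cx_1c)+\iota_2(\nu^{-1}\bar cx_2)+\iota_3(x_3\bar c).
\]
Indeed, $(cx_1c)(\bar cx_2)=\nu\, c(x_1x_2)$ by the Moufang identity, and $t\bigl((cy)(x_3\bar c)\bigr)=\nu\, t(yx_3)$ for all $y$.

\subsection{Frames and tripods}

A nonzero $x\in\cA$ has \emph{rank one} if $x^\sharp=0$, that is, if the differential of $N$ vanishes at $x$. A \emph{primitive idempotent} is an element of rank one and trace $1$. A \emph{frame} is a triple of primitive idempotents with sum $1$; they are then orthogonal.

We call a triple $(f_1,f_2,f_3)$ of rank one elements a \emph{tripod} if $N(f_1+f_2+f_3)=1$. Then $N(\sum\xi_if_i)=\xi_1\xi_2\xi_3$, so a tripod is a frame of the isotope with unity $f_1+f_2+f_3$. Put
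\[
\cV_i=\{x\in\cA\mid f_j\times x=0\text{ for both }j\ne i\}.
\]
These subspaces depend only on $N$ and the tripod. They are the off-diagonal Peirce spaces in the isotope. Thus $\cA=\bigoplus_i(\FF f_i\oplus\cV_i)$ and
\begin{equation}\label{eq:tripod}
N\Bigl(\sum_i(\xi_if_i+x_i)\Bigr)=\xi_1\xi_2\xi_3-\sum_i\xi_iq_i(x_i)+\tau(x_1,x_2,x_3),
\end{equation}
with $q_i$ a nonsingular quadratic form on $\cV_i$ and $\tau$ trilinear. We will use three standard facts.

\smallskip
\textbf{(C)} Let $s_j\in\cV_j$ satisfy $q_j(s_j)\ne0$, for $j=1,2$. Then there are a Cayley algebra $\cC$ and a linear bijection $\cA\to\cH(\cC)$ that preserves $N$ and sends $\FF f_i$ to $\FF E_i$, $\cV_i$ to $\iota_i(\cC)$, and $s_j$ to $\iota_j(1)$. This is Jacobson's coordinatization theorem \cite[\S\S 37, 41]{GPR} for the isotope, followed by a rescaling of $\xi_1,\xi_2,\xi_3,x_3$.

\smallskip
\textbf{(P)} Let $E$ be a primitive idempotent. The Peirce space $\{s\mid E\times s=0,\ T(s)=0\}$ has dimension $16$, and its elements satisfy $N(s)=0$ and $s^\sharp\in E\times\cA$. If $E'\in E\times\cA$ is a primitive idempotent, then $(E,E',1-E-E')$ is a frame.

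\smallskip
\textbf{(S)} The subgroupscheme of $\AAut(\cA)$ that fixes the elements of a frame is a spin group, and restriction to $\cV_1$ is a central isogeny from it onto $\mathbf{SO}(\cV_1,q_1)$. See \cite{Als,AG} for arbitrary characteristic.

\subsection{The first Tits construction}

Let $\cB$ be a central simple associative algebra of degree $3$ and let $\lambda\in\FF^\times$. The Albert algebra $J(\cB,\lambda)$ is the space $\cB^3$ with unity $(1,0,0)$ and
\begin{align*}
N(x_0,x_1,x_2)&=\Nrd(x_0)+\lambda\Nrd(x_1)+\lambda^{-1}\Nrd(x_2)-\Trd(x_0x_1x_2),\\
(x_0,x_1,x_2)^\sharp&=(x_0^\sharp-x_1x_2,\ \lambda^{-1}x_2^\sharp-x_0x_1,\ \lambda x_1^\sharp-x_2x_0).
\end{align*}
It is split if $\lambda\in\Nrd(\cB^\times)$, and a division algebra otherwise.

\section{Construction of graded Albert algebras}\label{se:construction}

\subsection{The Cartan grading}

Fix a split maximal torus $\Ts$ in the automorphism group scheme of the split Albert algebra. Let $\frX\cong\ZZ^4$ be its character group and $W$ its Weyl group. The weight decomposition is the \emph{Cartan grading}. The zero weight space is spanned by a frame, and the other weights are the $24$ short roots, which generate $\frX$. For $\chi\in\Hom(\frX,G)$, we write $\cA^1(\chi)$ for the split algebra with the grading induced by $\chi$. For this frame the spaces $\cV_i$ have only nonzero weights, so they are graded-hyperbolic.

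\subsection{Hermitian matrices over a graded Cayley algebra}

Let $\cC$ be a $G$-graded Cayley algebra and let $d=(d_1,d_2,d_3)\in G^3$ satisfy $d_1d_2d_3=e$. Let $\cH(\cC,d)$ be the space $\cH(\cC)$ graded by
\[
\deg E_i=d_i^2,\qquad\deg\iota_i(x)=d_i^{-1}\deg x.
\]
The form $N$ is graded, so any $u$ of degree $e$ and norm $1$ turns $\cH(\cC,d)$ into a graded Albert algebra. We need two choices.
\begin{itemize}
\item For an admissible triple $a$, with $a_i=(\alpha_i,d_i)$, let $\cA^2(\cC,a)$ be $\cH(\cC,d)$ with unity $\sum\alpha_iE_i$.
\item For $g\in G$, let $\cA^3(\cC,g)$ be $\cH(\cC,(e,g,g^{-1}))$ with unity $\iota_1(1)-E_1$.
\end{itemize}

\begin{lemma}\label{le:recognition}
Suppose that the space $\cH(\cC)$ is $G$-graded in such a way that $N$ is graded and $E_1,E_2,E_3,\iota_1(1),\iota_2(1)$ are homogeneous. Then it equals $\cH(\cC,d)$ for some $G$-grading on the algebra $\cC$ and some $d$.
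\end{lemma}

\begin{proof}
The space $\iota_i(\cC)$ is cut out by the polarization of $N$ and the $E_j$, so it is graded. Define $d$ by $\deg\iota_j(1)=d_j^{-1}$ for $j=1,2$. The terms $\xi_jn(x_j)$ and $\xi_1\xi_2\xi_3$ of $N$ show that $\deg E_i=d_i^2$ for all $i$.

Let $\cC^i_h$ be the space of $x\in\cC$ such that $\iota_i(x)$ lies in the component of degree $d_i^{-1}h$. As $N$ is graded, $n(\cC_h^i,\cC^i_k)=0$ unless $hk=e$, and $t(\cC^1_h\cC^2_k\cC^3_l)=0$ unless $hkl=e$. Since $t(xyw)=n(\overline{xy},w)$ is cyclically symmetric, we obtain
\[
\overline{\cC^i_h\cC^{i+1}_k}\subset\cC^{i+2}_{hk}.
\]
Now $1\in\cC^1_e\cap\cC^2_e$, and hence $1\in\cC^3_e$. Taking one of the factors to be $1$, we get $\overline{\cC^i_h}\subset\cC^j_h$ whenever $i\ne j$. Therefore the three decompositions of $\cC$ coincide and are stable under conjugation, and the displayed inclusion makes them an algebra grading.
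\end{proof}

\subsection{Graded first Tits constructions}

Let $\cB$ be a $G$-graded central simple algebra of degree $3$, let $\lambda\in\FF^\times$, and let $g\in G$ have order $3$. Let $\cA^4(\cB,\lambda,g)$ be $J(\cB,\lambda)$, where a homogeneous $x\in\cB$ placed in position $j\in\{0,1,2\}$ has degree $g^j\deg x$. This is a graded Albert algebra.

Suppose that $\cB$ is graded-division, that is, its nonzero homogeneous elements are invertible, and that $g$ is not in its support $H_0$. Then $\cA^4(\cB,\lambda,g)$ is graded-division, with support $H_0\times\langle g\rangle$. The possible $\cB$ are the familiar cyclic and symbol algebras.

\begin{proposition}\label{pr:B}
Let $H_0\cong\ZZ_3^s$ be a subgroup of $G$ with a fixed basis $h_1,\dots,h_s$. The graded-division central simple algebras $\cB$ of degree $3$ with support $H_0$ exist only for $s\le2$, and are classified by the following data.
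\begin{itemize}
\item For $s=0$: a central division algebra of degree $3$, up to isomorphism.
\item For $s=1$: a cyclic cubic field extension $\cL=\cB_e$ with a generator $\rho$ of its Galois group, up to isomorphism, and a class $\beta\in\FF^\times/N_{\cL/\FF}(\cL^\times)$.
\item For $s=2$: a primitive cube root of unity $\omega\in\FF$ and two classes $\beta_1,\beta_2\in\FF^\times/\FF^{\times3}$.
\end{itemize}
The group $\Nrd(\cB_e^\times)$ is $\Nrd(\cB^\times)$, $N_{\cL/\FF}(\cL^\times)$ and $\FF^{\times3}$, respectively.
\end{proposition}

\begin{proof}
All components have the same dimension, so $s\le2$. Take $0\ne y_j\in\cB_{h_j}$.

If $s=1$, then $\cL=\cB_e$ is a division algebra of dimension $3$, hence a field. Conjugation by $y_1$ gives an automorphism $\rho$ of $\cL$ that does not depend on the choice of $y_1$. We have $\rho^3=\mathrm{id}$, and $\rho\neq\mathrm{id}$ since $\cB$ is not commutative. The element $\beta=y_1^3$ is fixed by $\rho$, and replacing $y_1$ by $\ell y_1$ multiplies it by $N_{\cL/\FF}(\ell)$.

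If $s=2$, then $y_j^3=\beta_j\in\FF^\times$ and $y_1y_2=\omega y_2y_1$, where $\omega^3=1\neq\omega$. The $y_j$ are unique up to scalars.

In both cases these relations define $\cB$, and all values of the data occur.
\end{proof}

\section{Classification of gradings on Albert algebras}\label{se:classification}

For each subgroup $H\cong\ZZ_3^r$ of $G$ with $1\le r\le3$, fix a decomposition $H=H_0\times\langle g_H\rangle$, where $g_H$ has order $3$.

\begin{theorem}\label{th:main}
Let $\FF$ be any field and $G$ any abelian group. Every $G$-graded Albert algebra over $\FF$, other than a division algebra with the trivial grading, is isomorphic to a member of exactly one of the following families:
\begin{enumerate}
\item $\cA^1(\chi)$, with $\chi\in\Hom(\frX,G)$;
\item $\cA^2(\cC,a)$, with $\cC$ graded-division and $a$ admissible;
\item $\cA^3(\cC,g)$, with $\cC$ graded-division and $g^2\ne e$;
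\item $\cA^4(\cB,\lambda,g_H)$, with $\cB$ graded-division of support $H_0$ and $\lambda\in\FF^\times$.
\end{enumerate}
The isomorphisms within each family are as follows:
\begin{itemize}
\item $\cA^1(\chi)\cong\cA^1(\chi')$ if and only if $\chi'=\chi\circ w$ for some $w\in W$;
\item $\cA^2(\cC,a)\cong\cA^2(\cC',a')$ if and only if $\langle a\rangle n_\cC\cong\langle a'\rangle n_{\cC'}$ as graded quadratic forms, and then $\cC\cong\cC'$;
\item $\cA^3(\cC,g)\cong\cA^3(\cC',g')$ if and only if $\cC\cong\cC'$ and $g'\in g^{\pm1}\Supp\cC$;
\item $\cA^4(\cB,\lambda,g_H)\cong\cA^4(\cB',\lambda',g_{H'})$ if and only if $H=H'$, $\cB\cong\cB'$ and $\lambda'/\lambda\in\Nrd(\cB_e^\times)$.
\end{itemize}
\end{theorem}

Here $\cC\cong\cC'$ and $\cB\cong\cB'$ refer to graded algebras, which are classified in Propositions \ref{pr:Cayley} and \ref{pr:B}. The proof occupies the next three subsections.

\subsection{Algebras that are not graded-division}

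\begin{lemma}\label{le:dichotomy}
Let $(f_1,f_2,f_3)$ be a tripod of homogeneous elements in a graded Albert algebra. Then the spaces $\cV_i$ are graded, and either all three are graded-anisotropic or all three are graded-hyperbolic.
\end{lemma}

\begin{proof}
The $\cV_i$ are graded by their definition, so $\tau$ is graded and each $q_i$ is homogeneous of some degree. Define $x_1*x_2\in\cV_3$ by $q_3(x_1*x_2,x_3)=\tau(x_1,x_2,x_3)$. This product takes homogeneous elements to homogeneous elements. In any coordinates provided by (C), the $q_i$ are multiples of $n$ and $x_1*x_2$ is a fixed nonzero multiple of $\overline{x_1x_2}$.

Suppose that $0\neq x\in\cV_1$ is homogeneous and $q_1(x)=0$. Pick a homogeneous $y$ with $q_1(x,y)=1$. If $q_1(y)\ne0$, then $x$ and $y$ have the same degree, and we replace $y$ by $y-q_1(y)x$. So we may assume $q_1(y)=0$. As $q_1(x+y)\neq0$, we have $\cV_3=x*\cV_2+y*\cV_2$. Both summands are graded and totally isotropic, so the sum is direct and $\cV_3$ is graded-hyperbolic. The argument is cyclically symmetric, and repeating it gives the claim.
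\end{proof}

\begin{proposition}\label{pr:reduced}
Let $\cA$ be a graded Albert algebra that is not graded-division. If $\cA_e$ contains a frame, then $\cA$ is in family \textup{(1)} or \textup{(2)}. Otherwise it is in family \textup{(3)}.
\end{proposition}

\begin{proof}
Assume first that $\cA_e$ contains a frame, and apply Lemma \ref{le:dichotomy} to it.

If the $\cV_i$ are graded-hyperbolic, then $\cV_1$ has a homogeneous hyperbolic basis. The corresponding split maximal torus of $\mathbf{SO}(\cV_1,q_1)$ contains the image of $G^D$. By (S), its preimage is a split torus of rank $4$ in $\AAut(\cA)$ through which $G^D$ acts. Hence $\cA$ is split, and this torus is conjugate to $\Ts$ over $\FF$. So $\cA$ is in family (1).

If the $\cV_i$ are graded-anisotropic, apply (C) with homogeneous $s_1,s_2$. Lemma \ref{le:recognition} identifies $\cA$ with some $\cH(\cC,d)$, where $\cC$ is graded-division. The unity is $\sum\alpha_iE_i$ with $\alpha_1\alpha_2\alpha_3=1$, and $d_i^2=\deg E_i=e$. So $\cA$ is in family (2).

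\smallskip
From now on assume that $\cA_e$ contains no frame.

\emph{Step 1: there is a homogeneous element of rank one and trace $0$.} If $v\ne0$ is homogeneous and $N(v)=0$, then $v$ or $v^\sharp$ has rank one, by \eqref{eq:1}. Suppose that every homogeneous element of rank one has nonzero trace, and hence has degree $e$. Then $\cA_e$ contains a primitive idempotent $E$. Take a nonzero homogeneous $s$ with $E\times s=0$ and $T(s)=0$. By our assumption $s$ does not have rank one. Since $N(s)=0$ by (P), the element $s^\sharp$ does. So a multiple of $s^\sharp$ is a primitive idempotent in $\cA_e\cap(E\times\cA)$. By (P) we get a frame in $\cA_e$, a contradiction.

\emph{Step 2: a homogeneous tripod.} Let $x$ be as in Step 1 and take $y$ of the inverse degree with $T(x,y)=1$. The element $U_yx=y-y^\sharp\times x$ has the same degree as $y$, and its adjoint is $0$ by \eqref{eq:1}. Moreover $T(x,U_yx)=1-T(y^\sharp,x\times x)=1$. So we may assume that $y$ has rank one.

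Put $f_1=x\times y\in\cA_e$. By \eqref{eq:2} and \eqref{eq:3}, $-f_1$ is a primitive idempotent. If $T(y)\ne0$, then $y/T(y)$ is a primitive idempotent in $\cA_e$ and $-f_1\in y\times\cA$, so (P) gives a frame in $\cA_e$. Hence $T(y)=0$.

Put $f_2=x$ and $f_3=y$. Then $N(f_1+f_2+f_3)=T(f_1,f_1)=1$, so we have a homogeneous tripod. Taking $w=1$ in \eqref{eq:4} gives $x\times f_1=x$, while $x\times1=-x$. The same holds for $y$. Therefore $u=1+f_1$ lies in $\cV_1\cap\cA_e$, and \eqref{eq:tripod} gives $q_1(u)=N(1)=1$.

\emph{Step 3: coordinates.} On $\cW=\FF f_2\oplus\FF f_3\oplus\cV_1$ consider the nonsingular graded form $q=q_1(x_1)-\xi_2\xi_3$. By \eqref{eq:tripod}, a nonzero $w\in\cW$ has rank one if and only if $q(w)=0$. Also $T(w)=\partial_wN(1)=q(u,w)$.

We claim that $\cW_e$ is anisotropic. Otherwise it is spanned by isotropic vectors, so it contains an isotropic $w$ with $q(u,w)=1$. Then $q(u-w)=0$ and $q(u,u-w)=1$, and $(-f_1,w,u-w)$ is a frame in $\cA_e$. This proves the claim.

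Since $\cW_e$ contains the nonzero space $(\cV_1)_e$, the space $\cV_1$ is not graded-hyperbolic. By Lemma \ref{le:dichotomy}, all $\cV_i$ are graded-anisotropic. Apply (C) with $s_1=u$ and a homogeneous $s_2$, and then Lemma \ref{le:recognition}. We get $\cA=\cH(\cC,d)$, with $\cC$ graded-division and $d=(e,g,g^{-1})$ for some $g$. The unity is $\iota_1(1)-\alpha E_1$, and $\alpha=1$ because its norm is $1$. Finally, the isotropic vector $E_2\in\cW$ has degree $g^2$, so $g^2\ne e$.
\end{proof}

\subsection{Graded-division algebras}

Let $\cA$ be graded-division, with support $H$. If $0\ne x\in\cA_g$, then $N(x)\ne0$, so $g^3=e$ and $U_x$ maps each $\cA_h$ bijectively onto $\cA_{g^{-1}h}$. Thus $H$ is a subgroup and all components have the same dimension. It follows that $H\cong\ZZ_3^r$ and $\dim\cA_e=3^{3-r}$. If $r=0$, then $\cA$ is a trivially graded division algebra.

Let $r\ge1$ and $g=g_H$. The projection $H\to\langle g\rangle$ induces a $\ZZ_3$-grading $\cA=\cA^{(0)}\oplus\cA^{(1)}\oplus\cA^{(2)}$, where $\cA^{(j)}$ has support $g^jH_0$ and dimension $9$. Write $x\cdot v=-x\times v$.

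\begin{proposition}\label{pr:division}
There is a unique product on $\cA^{(0)}$ such that $(xy)\cdot v=x\cdot(y\cdot v)$ for all $x,y\in\cA^{(0)}$ and $v\in\cA^{(1)}$. It makes $\cA^{(0)}$ a graded-division central simple algebra $\cB$ of degree $3$ with support $H_0$. For every nonzero $w\in\cA_g$ we have $\cA\cong\cA^4(\cB,N(w),g)$.
\end{proposition}

\begin{proof}
We first list the $\ZZ_3$-graded Albert algebras over $\Fb$. None is graded-division, because a component of dimension greater than $1$ contains a nontrivial zero of $N$. A graded-division Cayley algebra graded by $\ZZ_3$ would be a trivially graded division algebra, and there is none over $\Fb$. By Proposition \ref{pr:reduced}, all are in family (1).

The $W$-orbits in $\Hom(\frX,\ZZ_3)$ correspond to the points of the closed fundamental alcove in $\frac13\Hom(\frX,\ZZ)$. These are given by the solutions of $2s_1+3s_2+4s_3+2s_4\le3$ in nonnegative integers, and there are four. So there are at most four isomorphism classes. The following four algebras are pairwise nonisomorphic, and therefore represent all classes.
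\begin{enumerate}
\item[(a)] The trivially graded algebra.
\item[(b)] $\cA^3(\cC,e)$, where the split algebra $\cC$ carries the reduction modulo $3$ of its $\ZZ$-grading with components of dimensions $2,4,2$. The neutral component has dimension $15$.
\item[(c)] $\cA^3(\cC,g)$, with $\cC$ trivially graded. The neutral component is $\Fb E_1\oplus\iota_1(\cC)$, and $N$ restricts to $-\xi_1n(x_1)$ on it.
\item[(d)] $\cA^4(M_3(\Fb),1,g)$, with $M_3(\Fb)$ trivially graded. On the neutral component $N$ is the determinant, which is irreducible.
\end{enumerate}

By dimension, $\cA\otimes\Fb$ with its $\ZZ_3$-grading is (c) or (d). Suppose it is (c). Then $N|_{\cA^{(0)}}$ is, over $\Fb$, the product of a linear form $\ell$ and an irreducible quadratic form. Normalize $\ell$ by $\ell(1)=1$. The $\FF$-irreducible factor of $N|_{\cA^{(0)}}$ that is divisible by $\ell$ is a product of conjugates of $\ell$, up to a scalar. These are all linear, so $\ell$ is defined over $\FF$. If $\dim\cA_e>1$, then $\ell$, and hence $N$, has a nontrivial zero in $\cA_e$, which is impossible.

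If $\dim\cA_e=1$, then $3=T(1,1)\ne0$ in $\FF$, because $T$ is nondegenerate on $\cA_e$. So the characters $H_0\to\Fb{}^\times$ separate the elements of $H_0$. They act on $\cA^{(0)}\otimes\Fb$ preserving $N$ and $1$, and hence preserving $\ell$. Thus $\ell$ and $N$ vanish on $\cA_h$ for $e\ne h\in H_0$. As $|H_0|=9$, this is again impossible.

So we may identify $\cA\otimes\Fb$ with (d). There we have
\[
(x,0,0)\cdot(0,v,0)=(0,xv,0),\qquad (x,0,0)\cdot(0,0,v)=(0,0,vx).
\]
Hence the linear map $\cA^{(0)}\to\End(\cA^{(1)})$, $x\mapsto(v\mapsto x\cdot v)$, is injective and its image is a subalgebra, since this is so after extending scalars. This defines $\cB$, a form of $M_3(\Fb)$ with unity $1$ and reduced norm $N|_{\cA^{(0)}}$. Its product respects the $H_0$-grading because $\times$ does, and it is graded-division because $\cA$ is.

Let $\lambda=N(w)$ and define
\[
\Phi\colon\cA^4(\cB,\lambda,g)\to\cA,\qquad (x_0,x_1,x_2)\mapsto x_0+x_1\cdot w+\lambda^{-1}x_2\cdot w^\sharp.
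\]
This map preserves degrees and the unity. Over $\Fb$ we have $w=(0,m,0)$, $\lambda=\det m$ and $w^\sharp=(0,0,\lambda m^{-1})$, so $\Phi(x_0,x_1,x_2)=(x_0,x_1m,m^{-1}x_2)$. Thus $\Phi$ is bijective and preserves $N$.
\end{proof}

\subsection{Isomorphisms}

It remains to separate the families and to prove the four criteria. Family (4) consists of graded-division algebras, and the other three contain none.

\smallskip
\emph{Family} (4). The support is $H$. Proposition \ref{pr:division} recovers $\cB$ from the graded algebra, and $\lambda\Nrd(\cB_e^\times)$ is the set of values of $N$ on the nonzero elements of degree $g_H$. So the conditions are necessary. They are sufficient by the same proposition, applied to $w=(0,x,0)$ with $x\in\cB_e^\times$.

\smallskip
\emph{Family} (3). Let $H=\Supp\cC$. Since $g^2\ne e$, we have $g\notin H$ and $\cA_e=\FF E_1\oplus\iota_1(\cC_e)$. As $\cC_e$ is anisotropic, the only primitive idempotent in $\cA_e$ is $E=-E_1$. In particular $\cA_e$ contains no frame, which separates this family from (1) and (2).

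The graded quadratic form $X\mapsto\partial_EN(X)=n(x_1)-\xi_2\xi_3$ is therefore an invariant. The radical of its polar form has support $\{e\}\cup gH\cup g^{-1}H$. The form induced on the quotient by the radical has graded-anisotropic part $n_\cC$. By Proposition \ref{pr:Cayley}, the conditions are necessary.

Conversely, interchanging the indices $2$ and $3$ by a permutation matrix gives $\cA^3(\cC,g)\cong\cA^3(\cC,g^{-1})$. For $0\ne c\in\cC_h$, the map $\varphi_c$ is a graded bijection
\begin{equation}\label{eq:shift}
\cH(\cC,(d_1,d_2,d_3))\to\cH(\cC,(d_1,d_2h,d_3h)).
\end{equation}
If $h\ne e$, then $c^2=-n(c)$, so $\varphi_c$ sends $\iota_1(1)-E_1$ to $-\iota_1(1)-E_1$. Composing with the map given by $M=\diag(1,1,-1)$, we get $\cA^3(\cC,g)\cong\cA^3(\cC,gh)$.

\smallskip
\emph{Families} (1) \emph{and} (2). Take a frame in $\cA_e$. By \eqref{eq:tripod}, $-S=q_0\perp q_1\perp q_2\perp q_3$, where $q_0=-(\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1)$ lives in degree $e$. If $\chr\FF\ne2$, then $q_0$ is nonsingular. If $\chr\FF=2$, we restrict $S$ to $\ker T$; this replaces $q_0$ by its restriction to the plane $\xi_1+\xi_2+\xi_3=0$, which is nonsingular. In either case Witt cancellation shows that $q_1\perp q_2\perp q_3$ is an invariant of the graded algebra.

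This form is graded-hyperbolic in family (1), and it equals $\langle a\rangle n_\cC$ for $\cA^2(\cC,a)$. Lemma \ref{le:Hauptsatz} now separates the two families and proves that the conditions for family (2) are necessary.

For family (1), the condition is sufficient because each $w\in W$ is represented by an $\FF$-point of the normalizer of $\Ts$. For necessity we extend scalars to $\Fb$ and argue as in \cite[Proposition 4.22]{EK13}. Let $\varphi\colon\cA^1(\chi)\to\cA^1(\chi')$ be an isomorphism. Then $\Ts$ and $\varphi\Ts\varphi^{-1}$ are maximal tori of the automorphism group of the graded algebra $\cA^1(\chi')$, so they are conjugate in it. We may thus assume that $\varphi$ normalizes $\Ts$. Then $\chi'$ and $\chi\circ w$ agree on the short roots for some $w\in W$, and hence are equal.

\smallskip
We are left with sufficiency for family (2). Fix $\cC$ and write $a\sim a'$ if $\cA^2(\cC,a)\cong\cA^2(\cC,a')$. For a nonzero homogeneous $c\in\cC$ put $\tilde c=(n(c),\deg c)$. The following moves do not change the class of $a$.
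\begin{enumerate}
\item[(M1)] Permute the $a_i$. For this, use a permutation matrix $M$.
\item[(M2)] Replace $(a_2,a_3)$ by $(a_2\tilde c,\,a_3\tilde c^{-1})$. For this, use $\varphi_c$ and \eqref{eq:shift}.
\item[(M3)] If $d_2=d_3$ and $\beta=\alpha_2+\alpha_3\ne0$, replace $(\alpha_2,\alpha_3)$ by $(\beta,\alpha_2\alpha_3/\beta)$. For this, use
\[
M=\begin{pmatrix}1&0&0\\0&1&1\\0&-\alpha_3/\beta&\alpha_2/\beta\end{pmatrix},
\]
which preserves degrees because $d_2=d_3$.
\end{enumerate}

\begin{lemma}\label{le:chain}
If $\langle a_2,a_3\rangle n_\cC$ represents $b$, then $a\sim(a_1,b,(a_1b)^{-1})$.
\end{lemma}

\begin{proof}
Write $b=(\beta,k)$ and $\beta=\alpha_2n(c_2)+\alpha_3n(c_3)$, with $c_i\in\cC_{d_ik}$. If $c_2$ or $c_3$ is $0$, use (M1) and (M2). Otherwise these moves give $a\sim(a_1\tilde c_2^{-1}\tilde c_3^{-1},\,a_2\tilde c_2,\,a_3\tilde c_3)$. By (M3) we can make the second entry equal to $b$. Two applications of (M2) to the first and third entries then restore $a_1$. The third entry is determined by admissibility.
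\end{proof}

Suppose now that $\langle a\rangle n_\cC\cong\langle a'\rangle n_{\cC'}$. By Lemma \ref{le:Hauptsatz} we may assume $\cC'=\cC$. The form $\langle a\rangle n_\cC$ represents $a_1'=(\alpha_1',d_1')$. So $\alpha_1'=\alpha_1n(c)+\beta$, where $c\in\cC_{d_1d_1'}$ and $\beta$ is a value of $\langle a_2,a_3\rangle n_\cC$ in degree $d_1'$. If $\beta\ne0$, Lemma \ref{le:chain} lets us assume $a_2=(\beta,d_1')$. In either case $\langle a_1,a_2\rangle n_\cC$ represents $a_1'$. By Lemma \ref{le:chain} and (M1), we may assume $a_1=a_1'$.

These changes preserve the invariant $\langle a\rangle n_\cC$, so cancellation gives $\langle a_2,a_3\rangle n_\cC\cong\langle a_2',a_3'\rangle n_\cC$. Hence $\langle a_2,a_3\rangle n_\cC$ represents $a_2'$, and Lemma \ref{le:chain} gives $a\sim a'$. This completes the proof of Theorem \ref{th:main}.\qed

\subsection{Fine gradings}

Put $m=3$ if $\chr\FF\ne2$, and $m=2$ if $\chr\FF=2$.

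\begin{theorem}\label{th:fine}
Up to equivalence, the fine gradings on Albert algebras over $\FF$, with their universal groups and types, are the following.
\begin{enumerate}
\item The Cartan grading on the split algebra: $\ZZ^4$, type $(24,0,1)$.
\item $\cA^2(\cC,a)$, where $\cC$ is graded-division with support $\ZZ_2^m$ and $d_1,d_2$ form a basis of a second direct factor $\ZZ_2^2$: $\ZZ_2^{m+2}$, type $(24,0,1)$ if $m=3$ and $(0,12,1)$ if $m=2$.
\item $\cA^3(\cC,g)$, where $\cC$ is as in \textup{(2)} and $g$ generates a direct factor $\ZZ$: $\ZZ\times\ZZ_2^m$, type $(25,1)$ if $m=3$ and $(2,11,1)$ if $m=2$.
\item The graded-division algebras with support $\ZZ_3^3$, of type $(27)$, if $\FF$ contains a primitive cube root of unity; those with support $\ZZ_3^2$, of type $(0,0,9)$, if it does not. The universal group is the support.
\item The trivial grading on a division algebra that is not a first Tits construction.
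\end{enumerate}
Two of these gradings are equivalent if and only if they have the same universal group and become isomorphic, as decided by Theorem \ref{th:main} in cases \textup{(1)--(4)}, after an automorphism of that group is applied to one of them.
\end{theorem}

\begin{proof}
We first check that every grading is induced from one on the list. This is clear in family (1). If $\cC$ is graded-division, then $\cC_e$ arises by doubling from $\FF$ when $m=3$, and from a separable quadratic subfield when $m=2$. So the grading on $\cC$ is induced from a graded-division structure with support $\ZZ_2^m$, which covers families (2) and (3). A central division algebra of degree $3$ is cyclic by Wedderburn's theorem, and it is a symbol algebra if $\FF$ contains a primitive cube root of unity. The same Kummer argument applies to every cyclic algebra in Proposition \ref{pr:B}. This covers family (4) and the trivial gradings on first Tits constructions.

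Next let $\Gamma'$ be a refinement, possibly improper, of a grading $\Gamma$ on the list. We show that $\Gamma'$ has the same components as $\Gamma$ and is induced from it. This proves that $\Gamma$ is fine and that the stated group is universal.

In case (1), $\Gamma'$ is a morphism into the centralizer of $\Ts$, which is $\Ts$. In cases (4) and (5), $\Gamma'$ is graded-division. Its support cannot be larger than that of $\Gamma$, by Propositions \ref{pr:division} and \ref{pr:B}, and the operators $U_x$ show that the bijection between the supports is a homomorphism.

In cases (2) and (3), the $E_i$ are homogeneous for $\Gamma'$. Indeed, in case (2) the space $\iota_i(\cC)$ contains a nonzero $\Gamma'$-homogeneous element, whose adjoint is a nonzero multiple of $E_i$. In case (3), $E_2$ and $E_3$ span components of $\Gamma$. Moreover, by Proposition \ref{pr:reduced} the neutral component of $\Gamma'$ contains a primitive idempotent, which can only be $-E_1$.

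So the $\iota_i(\cC)$ are graded-anisotropic for $\Gamma'$. By (C), Lemma \ref{le:recognition} and Proposition \ref{pr:Cayley}, their $\Gamma'$-components have dimension at least $2^{3-m}$. Hence they are the same as their $\Gamma$-components. Now Lemma \ref{le:recognition} applies in the original coordinates and shows that $\Gamma'$ is some $\cH(\cC,d')$. As the unity has degree $e$, we have $(d_i')^2=e$ for all $i$ in case (2), and $d_1'=e$ in case (3). Thus $\Gamma'$ is induced from $\Gamma$.

The types are read off from the definitions. The last assertion is the general criterion recalled in Section \ref{se:gradings}.
\end{proof}

\subsection{Special fields and fixed algebras}

Let $\FF$ be algebraically closed of characteristic different from $2$. Then there is one algebra $\cC$ for each subgroup $H\cong\ZZ_2^3$, and $\langle a\rangle n_\cC$ records only $H$ and the multiset of cosets $d_iH$. So Theorem \ref{th:main} reduces to the classification in \cite[\S 7]{EK12}. Here are two other cases.

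\begin{corollary}
Let $\FF$ be algebraically closed of characteristic $2$. A $G$-grading on the Albert algebra is either induced from the Cartan grading, or is isomorphic to one of two gradings supported on a subgroup $H\cong\ZZ_3^3$. Up to equivalence there are exactly two fine gradings, with universal groups $\ZZ^4$ and $\ZZ_3^3$.
\end{corollary}

\begin{proof}
There are no graded-division Cayley algebras, by Proposition \ref{pr:Cayley}. In Proposition \ref{pr:B} only $s=2$ occurs, and $\omega$ is the only parameter. Interchanging $h_1$ and $h_2$ inverts $\omega$.
\end{proof}

\begin{corollary}
Let $\FF$ be real closed. Then only families \textup{(1)}, \textup{(2)} and \textup{(3)} occur. The algebra $\cC$ is determined by a subgroup $H\cong\ZZ_2^r$, $0\le r\le3$, and an arbitrary character $H\to\{\pm1\}$. Family \textup{(2)} is classified by the dimensions and signatures of the components of $\langle a\rangle n_\cC$.\qed
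\end{corollary}

We finally determine which members of the list live on a given algebra. If the grading is forgotten, $\cA^2(\cC,a)$ is the reduced algebra classified by the form $\langle\alpha_1,\alpha_2,\alpha_3\rangle\otimes n_\cC$, by Theorem \ref{th:main} for the trivial group. The algebra $\cA^3(\cC,g)$ is the case $(\alpha_i)=(1,-1,-1)$, since the matrix $\iota_1(1)-E_1$ is congruent to $\diag(1,-1,-1)$ in every characteristic. For family (4) we have the following.

\begin{corollary}\label{co:fixed}
Let $\cA$ be an Albert algebra and let $\cB$ be as in Proposition \ref{pr:B}, with support $H_0$. Gradings on $\cA$ of the form $\cA^4(\cB,\lambda,g_H)$ exist if and only if the Jordan algebra $\cB^+$ embeds in $\cA$ as a unital subalgebra. In that case their isomorphism classes are in bijection with $\Nrd(\cB^\times)/\Nrd(\cB_e^\times)$. An Albert division algebra has a nontrivial abelian group grading if and only if it is a first Tits construction.
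\end{corollary}

\begin{proof}
By \cite[Theorem 8]{McC}, $\cB^+$ embeds in $\cA$ if and only if $\cA\cong J(\cB,\lambda)$ for some $\lambda$. In view of Theorem \ref{th:main}, it suffices to see that the set of such $\lambda$ is then a coset of $\Nrd(\cB^\times)$.

For $b\in\cB^\times$, the map $(x_0,x_1,x_2)\mapsto(x_0,x_1b,b^{-1}x_2)$ is an isomorphism $J(\cB,\lambda\Nrd(b))\to J(\cB,\lambda)$. Conversely, the Serre--Rost invariant of $J(\cB,\lambda)$ is $[\cB]\cup(\lambda)$, and it is nonzero exactly for division algebras, in every characteristic \cite{PR96,PR97}. If $J(\cB,\lambda)\cong J(\cB,\lambda')$, then $[\cB]\cup(\lambda'/\lambda)=0$, so $\lambda'/\lambda\in\Nrd(\cB^\times)$. The last assertion is immediate from Theorem \ref{th:main}.
\end{proof}

\section{Gradings on $F_4$}\label{se:F4}

For an Albert algebra $\cA$, let $\frg=\Der(\cA)$ be the Lie algebra of $\AAut(\cA)$. It is a form of the Chevalley algebra of type $F_4$, and it is simple if $\chr\FF\ne2$.

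If $\chr\FF=2$, then $\frg$ has exactly one nonzero proper ideal $\frn$. Over $\Fb$ this ideal is generated by the short root spaces, and it is the $26$-dimensional simple Lie algebra obtained from the Chevalley algebra of type $D_4$ by factoring out the center \cite{Hog}. The automorphism group of $\frn\otimes\Fb$ is simple of type $F_4$ \cite{St}, and its automorphism group scheme is smooth \cite{KY}.

\begin{proposition}\label{pr:Ad}
Over any field, $\Ad\colon\AAut(\cA)\to\AAut(\frg)$ is an isomorphism. If $\chr\FF=2$, so is the induced morphism $\AAut(\cA)\to\AAut(\frn)$.
\end{proposition}

\begin{proof}
We may assume $\FF=\Fb$. For $\chr\FF\ne2$ this is proved in \cite[\S 8]{EK12}, so let $\chr\FF=2$. The centralizer of $\frn$ in $\frg$ is an ideal that does not contain $\frn$, so it is $0$. Hence both morphisms have injective differentials. Their kernels are then finite \'etale normal subgroups of a connected group with trivial center, so they are trivial. Thus both morphisms are closed embeddings. Since $\AAut(\frn)$ is smooth and connected of dimension $52$, the second is an isomorphism.

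Every automorphism of $\frg$ preserves $\frn$. So does every derivation, because $\frn=[\frn,\frn]$. As $\frn$ has zero centralizer, automorphisms and derivations of $\frg$ are determined by their restrictions to $\frn$. Therefore $\AAut(\frg)$ has the same $\FF$-points and the same Lie algebra as its smooth subgroupscheme $\Ad(\AAut(\cA))$, and the two coincide.
\end{proof}

Algebras with isomorphic automorphism group schemes have corresponding twisted forms, by descent, and corresponding gradings \cite[\S 2]{EK12}. This gives our last result.

\begin{theorem}
Let $\FF$ be any field and $G$ any abelian group. The map $\cA\mapsto\Der(\cA)$ induces a bijection between the isomorphism classes of $G$-graded Albert algebras and those of $G$-graded $\FF$-forms of the Chevalley algebra of type $F_4$. It also induces a bijection between the equivalence classes of fine gradings, preserving universal groups. Hence the gradings on these Lie algebras are classified by Theorems \ref{th:main} and \ref{th:fine}. If $\chr\FF=2$, the same holds for the forms of the $26$-dimensional simple Lie algebra $\frn$.\qed
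\end{theorem}

\end{document}
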